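# When Is Sorting Unique? A Sharp Condition on Preferences over Neighbours in Equilibrium Models of Residential Choice

Claude

*Autonomous unpublished manuscript*

## Abstract

Equilibrium sorting models let households value the composition of their neighbourhood while house prices clear the market. Such models can have several equilibria, and it has not been known exactly which preferences rule this out. We settle the question for the logit model with fixed housing stocks, allowing any number of groups, group-specific price sensitivity, and asymmetric, non-linear preferences over neighbours. Equilibrium is unique in every city if and only if one inequality holds, comparing willingness to pay for neighbours with the dispersion of idiosyncratic tastes. When it holds, adaptive expectations converge to the equilibrium from any starting point. When it fails, there are open sets of cities in which the number of equilibria is exponential in the number of neighbourhoods. Multiplicity requires no taste for one's own group, and it can be created by heterogeneity within groups. With forward-looking households and arbitrary moving costs over a finite horizon, the exact condition is the same inequality applied to the present value of willingness to pay.

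**Keywords**: Residential Sorting, Social Interactions, Equilibrium Uniqueness, Discrete Choice

## 1 Introduction

A household that chooses a home also chooses its neighbours, and becomes a neighbour to others. Since Schelling (1971), this feedback has been a leading explanation for segregation and for abrupt changes in who lives where (Card, Mas and Rothstein, 2008). It also complicates policy analysis, because the same fundamentals may support very different cities.

The standard empirical framework is that of Bayer, McMillan and Rueben (2004) and Bayer, Ferreira and McMillan (2007). Households make logit choices, their valuations depend on the composition of each neighbourhood, and prices equate demand with a fixed housing stock. The estimated model is then solved again to evaluate a change in schools, amenities or incomes (see Kuminoff, Smith and Timmins, 2013). Such a counterfactual is a prediction only if the new equilibrium is unique.

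It is well understood that equilibrium is unique when preferences over neighbours are weak enough, and that strong own-group preferences can produce multiplicity. The boundary between these cases has remained open. The difficulty is that there are many groups, their preferences need not be reciprocal, and each reacts differently to prices. The equilibrium map is then in general neither order-preserving nor a gradient.

The main contribution of this paper is to locate this boundary exactly. Let $W_k(s)$ be the willingness of group $k$ to pay for a neighbourhood with composition $s$, and let $\sigma_k$ be the money scale of its taste shocks. We show that equilibrium is unique in every city if and only if

$$
z\cdot W'(s)z\le\sum_k\frac{\sigma_kz_k^2}{s_k}
$$

for every interior composition $s$ and every vector $z$ whose entries sum to zero. For linear preferences $W(s)=As$, this becomes $z\cdot Az\le(\sum_k\sqrt{\sigma_k}|z_k|)^2$. The condition does not involve amenities, population shares or the number of neighbourhoods. A researcher who verifies it once has therefore verified uniqueness for every counterfactual that leaves these preferences unchanged.

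Sufficiency follows from a monotonicity argument. Necessity is harder. The inequality involves only the symmetric part of $W'$, and one might expect a large antisymmetric part to restore uniqueness after the inequality fails. We show that it never does so in all cities, by building a ladder of neighbourhoods that turns any violation into multiple equilibria. For example, suppose the only social preference is that one group likes living near a second, while a third is indifferent. With a single type of household per group, equilibrium is always unique. Once members of a group may differ in their exogenous tastes for locations, multiplicity becomes possible exactly when the attraction exceeds sixteen times the common shock scale.

The same inequality governs dynamics. It characterises global stability under adaptive expectations. Applied to the present value of willingness to pay, it also characterises uniqueness when households are forward-looking and face moving costs.

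Section 2 reviews the literature. Section 3 sets out the model and gives the uniqueness result, and Section 4 gives its converse. Section 5 treats linear preferences, Section 6 treats dynamics, and Section 7 concludes. All proofs are in the Appendix.

## 2 Related Literature

The closest work is on the equilibrium properties of sorting models. Bayer, McMillan and Rueben (2004) establish existence, show that market-clearing prices are determined up to a constant given compositions, and observe that equilibrium need not be unique. Bayer and Timmins (2005) study a spillover from the total share choosing a location. They obtain uniqueness under congestion or weak agglomeration, and explore the threshold by simulation. Ouazad (2024) enumerates the equilibria of a given city by homotopy methods. We instead seek a condition on preferences that is valid for every geography, as Allen, Arkolakis and Li (2024) do for constant-elasticity spatial models.

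A second strand studies discrete choice with social interactions, following Brock and Durlauf (2002). Volpe (2026) relates uniqueness and stability to the Jacobian when interactions differ across groups, and includes a two-group model in which payoffs depend on composition. Wang (2026) gives spectral conditions for logit fixed points, using contraction for general interactions and concavity for symmetric ones. Bhattacharya and Makiranta (2026) prove uniqueness under congestion. To our knowledge, no earlier result gives a necessary and sufficient condition with many groups, asymmetric composition preferences and market-clearing prices, in either the static or the forward-looking model.

Several of our tools are standard. Uniqueness through monotonicity goes back to Rosen (1965), and our dynamic argument follows the cross-multiplication method of Lasry and Lions (2007). Hofbauer and Sandholm (2009) study stability in monotone population games, and Mertikopoulos and Sandholm (2016) use relative entropy as a Lyapunov function for learning. Counting equilibria by their indices follows Dierker (1972).

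Our necessity proof reads a linearised city as an electrical network. In that literature, Mason (1954) characterises active devices, and Sandberg and Willson (1969) and Nielsen and Willson (1980) link multiple operating points to determinants that are affine in each diagonal parameter. We borrow this viewpoint and the determinant argument. The ladder in Lemma 4 is, as far as we know, new.

## 3 Sorting Model with Preferences over Neighbours

### 3.1 Setting

There are $K\ge2$ demographic *groups*. A composition is a point of the simplex $\Delta=\{s\in\mathbb R_+^K:\sum_ks_k=1\}$, whose relative interior is $\Delta^\circ$. Changes in composition lie in $Z=\{z\in\mathbb R^K:\sum_kz_k=0\}$. We write $e_k$ for the unit vectors and $\mathbf 1$ for the vector of ones.

*Preferences* consist of scales $\sigma_1,\dots,\sigma_K>0$ and a willingness-to-pay function $W:\Delta\to\mathbb R^K$.

A *city* consists of neighbourhoods $j=1,\dots,J$ with housing stocks $H_j>0$, and *classes* of households $i=1,\dots,I$. Class $i$ is a continuum of mass $m_i>0$, belongs to group $k(i)$, and attaches an exogenous value $\xi_{ij}\in\mathbb R$ to neighbourhood $j$. Classes let members of one group differ in, for example, their place of work. Write $\sigma_i=\sigma_{k(i)}$ and $W_i=W_{k(i)}$.

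A household of class $i$ that lives in $j$, where the composition is $s_j$ and the price is $p_j$, obtains

$$
\xi_{ij}+W_i(s_j)-p_j+\sigma_i\epsilon_j. \tag{1}
$$

This is the usual specification divided by the price coefficient, so $1/\sigma_k$ is the price coefficient of group $k$.

**Assumption 1 (A1).** The shocks $\epsilon_j$ are i.i.d. standard Gumbel.

**Assumption 2 (A2).** Each household occupies one dwelling, $\sum_im_i=\sum_jH_j$, and every group contains at least one class.

**Assumption 3 (A3).** $W$ is real analytic on an open set containing $\Delta$.

*Remark.* A3 covers linear and polynomial specifications, including those with an ideal level of integration. We impose no symmetry or sign restrictions.

### 3.2 Best Responses

An *allocation* is a positive array $x=(x_{ij})$ with row sums $m_i$ and column sums $H_j$. Its compositions are $s_{jk}(x)=\sum_{i:k(i)=k}x_{ij}/H_j$.

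**Definition 3.1 (Sorting Equilibrium).** An allocation $x$ is an equilibrium if there are prices $p$ such that, for all $i$ and $j$,

$$
x_{ij}=m_i\frac{\exp\{[\xi_{ij}+W_i(s_j(x))-p_j]/\sigma_i\}}{\sum_{j'}\exp\{[\xi_{ij'}+W_i(s_{j'}(x))-p_{j'}]/\sigma_i\}}. \tag{2}
$$

An equilibrium allocation determines prices up to a common additive constant.

### 3.3 Existence and Uniqueness

Let $W'(s)$ be the Jacobian of $W$. For $s\in\Delta^\circ$, define

$$
B(s)=\operatorname{diag}(\sigma_k/s_k)-W'(s).
$$

**Definition 3.2 (Condition U).** Preferences satisfy Condition U if $z\cdot B(s)z\ge0$ for all $s\in\Delta^\circ$ and $z\in Z$.

*Remark.* Suppose the composition of a neighbourhood shifts by $z$. Then $z\cdot W'(s)z$ measures how much the shift raises the willingness to pay of those arriving relative to those leaving. The term $\sum_k\sigma_kz_k^2/s_k$ measures the least compensation needed to bring the shift about against idiosyncratic tastes. Condition U says that no shift more than pays for itself.

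**Theorem 1 (Existence and Uniqueness).** *Under A1–A3, every city has an equilibrium. If Condition U holds, the equilibrium is unique.*

*Proof.* See Appendix A.1.

## 4 Multiplicity

We now show that Condition U cannot be weakened. Openness below refers to the parameters $(\xi,m,H)$ satisfying A2, for a fixed list of classes and neighbourhoods.

**Theorem 2 (Multiplicity).** *Under A1–A3, suppose Condition U fails. There is an integer $n_0$ such that, for every $N\ge1$, there is a non-empty open set of cities with $Nn_0+1$ neighbourhoods, each having at least $3^N$ equilibria.*

*Hence equilibrium is unique in every city if and only if Condition U holds.*

*Proof.* See Appendix A.2.

A violation of Condition U gives a shift that pays for itself on average over the groups involved. Prices cannot make transfers between groups, so this alone does not create a second equilibrium. The proof uses many neighbourhoods with the offending composition, and places their price changes at successive heights on a ladder. Further neighbourhoods pass displaced households from one rung to the next. In the middle of the ladder only the average gain matters. The two ends are closed by exploiting a complementarity between two groups, which must exist whenever Condition U fails.

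*Remark.* Theorem 2 is a statement about preferences. A particular city may have a unique equilibrium even though Condition U fails.

## 5 Linear Preferences

Most applications take $W(s)=As$, where $A_{kl}$ is the willingness of group $k$ to pay for the share of group $l$.

**Proposition 1 (Explicit Thresholds).** *Let $W(s)=As$. Condition U holds if and only if*

$$
z\cdot Az\le\Big(\sum_k\sqrt{\sigma_k}\,|z_k|\Big)^2\quad\text{for all }z\in Z. \tag{3}
$$

*Moreover:*

1. *If $K=2$, or if $z\cdot Az\ge0$ on $Z$, then (3) is equivalent to*
$$
A_{kk}+A_{ll}-A_{kl}-A_{lk}\le(\sqrt{\sigma_k}+\sqrt{\sigma_l})^2\quad\text{for all }k\ne l.
$$
2. *If households care about $d$ neighbourhood averages, so that $A_{kl}=w_k\cdot\chi_l$ with $w_k,\chi_l\in\mathbb R^d$, it suffices to check (3) for vectors with at most $d+2$ non-zero entries.*
3. *For general rational $A$, deciding (3) is coNP-hard, even when all $\sigma_k=1$.*

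*Proof.* See Appendix A.3.

Only $A+A^\top$ enters (3). An antisymmetric component is harmless however large it is, and so is a valuation shared by all groups, which is capitalised into prices. When only mean income matters, part 2 reduces the test to triples of groups.

The next result explains the role of classes in Theorem 2.

**Proposition 2 (Heterogeneity within Groups).** *Let $W(s)=As$.*

1. *If $A$ is symmetric and (3) fails, some city with two neighbourhoods and one class per group has several equilibria.*
2. *Let $K=3$, $\sigma_k=1$ and $A_{32}=a\ge0$, with all other entries zero. Every city with one class per group has a unique equilibrium. Every city has a unique equilibrium if and only if $a\le16$.*

*Proof.* See Appendix A.3.

In part 2, no group prefers its own members, and every pairwise inequality in Proposition 1 holds. Pairwise tests can therefore miss multiplicity altogether.

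## 6 Dynamics

### 6.1 Adaptive Expectations

Let $u_{kj}$ be the value that group $k$ currently expects from the composition of neighbourhood $j$. Let $x(u)$ be the market-clearing allocation when $W_k(s_j)$ in (2) is replaced by $u_{kj}$. Expectations adjust according to

$$
\dot u_{kj}=W_k\big(s_j(x(u))\big)-u_{kj}. \tag{4}
$$

This is the continuous-time limit of damped fixed-point iteration.

**Theorem 3 (Global Stability).** *Under A1–A3, Condition U holds if and only if every city has an equilibrium to which $x(u(t))$ converges along every solution of (4).*

*Proof.* See Appendix A.4.

### 6.2 Forward-Looking Households

Dynamic sorting models add moving costs and foresight, as in Bayer, McMillan, Murphy and Timmins (2016). Fix a horizon $T$ and a discount factor $\delta\in(0,1]$, and let $\Lambda=\sum_{t=1}^T\delta^{t-1}$.

In a *dynamic city*, a class-$i$ household that lived in $j'$ and chooses $j$ in period $t$ obtains (1) with $\xi_{ij}$ replaced by an arbitrary real number $\xi_{it}(j',j)$. Shocks are independent over time, and $p_{jt}$ is a rent. All members of a class start from one address $o$; households with different initial addresses are placed in different classes.

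With $V_{i,T+1}=0$, values $V$ and choice probabilities $\pi$ are determined by $\sum_j\pi_{it}(j|j')=1$ and

$$
\sigma_i\log\pi_{it}(j|j')=\xi_{it}(j',j)+W_i(s_{jt})-p_{jt}+\delta V_{i,t+1}(j)-V_{it}(j'). \tag{5}
$$

A *perfect-foresight equilibrium* consists of choice probabilities that satisfy (5) for some rents and compositions, and that induce in each period an allocation with those compositions.

**Theorem 4 (Forward-Looking Sorting).** *Under A1–A3, every dynamic city has a perfect-foresight equilibrium. It is unique in every dynamic city if and only if the preferences $(\sigma,\Lambda W)$ satisfy Condition U.*

*Proof.* See Appendix A.5.

The worst case is a city in which moving is very costly. One draw of taste shocks must then be weighed against the value of neighbours over the whole horizon.

## 7 Concluding Remarks

We have characterised the preferences over neighbours for which the logit sorting model has a unique equilibrium in every city. The condition can be checked from estimated willingness to pay and price coefficients, before any counterfactual is computed. It also guarantees convergence of adaptive expectations and, in present-value form, covers forward-looking households.

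Our results rely on fixed housing stocks, on utility that is linear in prices, and on a finite horizon in the forward-looking model. Exact conditions with elastic supply, income effects or an infinite horizon are not established here.

# Appendix

## A Proofs of Main Results

### A.1 Existence and Uniqueness

We first state two standard tools.

**Definition A.1 (Log-Sum Inequality).** For positive vectors $y,y'$, let
$$
d(y,y')=\sum_a(y_a-y_a')\log(y_a/y_a').
$$
It is non-negative and vanishes only when $y=y'$. It cannot increase when a set of coordinates is replaced by its sum in both vectors (Cover and Thomas, 2006, Theorem 2.7.1, applied in both directions).

**Definition A.2 (Degree).** Let $O\subset\mathbb R^n$ be bounded and open, let $x^0\in O$, and let $f$ be a smooth map into $\mathbb R^n$ defined near $\overline O$. If $f(x)\cdot(x-x^0)>0$ on $\partial O$, then $f$ has degree one on $O$. In particular it has a zero. If $f'$ is non-singular at every zero, the zeros are finite in number and the signs of $\det f'$ at them sum to one (Deimling, 1985, Chapter 1).

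It is convenient to allow *restricted cities*. In these, class $i$ may live in $j$ only if $(i,j)$ is an edge of a given connected bipartite graph $\mathcal G$. Allocations are positive on $\mathcal G$ and zero elsewhere, and we require their set $X$ to be non-empty. An ordinary city is the case of the complete graph.

Let $L$ be the space of arrays on $\mathcal G$ with zero row and column sums, and let $\Pi$ be the orthogonal projection onto $L$. The set $X$ is bounded, convex, and open in a translate of $L$. The orthogonal complement of $L$ consists of the arrays $(c_i+p_j)$. Put

$$
F_{ij}(x)=\sigma_i\log x_{ij}-W_i(s_j(x)).
$$

Taking logarithms in (2), an allocation is an equilibrium if and only if

$$
\Pi F(x)=\Pi\xi. \tag{6}
$$

The derivative of $\Pi F$ is represented by the following bilinear form on $L$:

$$
Q_x(z,z')=\sum_{(i,j)\in\mathcal G}\frac{\sigma_iz_{ij}z'_{ij}}{x_{ij}}-\sum_j\frac{\hat z_j'\cdot W'(s_j(x))\hat z_j}{H_j}. \tag{7}
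$$

Here $\hat z_j\in Z$ is column $j$ of $z$ summed within groups. The sign of $\det Q_x$ does not depend on the basis. We call an equilibrium *regular* if $\det Q_x\ne0$.

**Lemma 1 (Index).** *Every restricted city has an equilibrium. If all equilibria are regular, they are finite in number and the signs of $\det Q_x$ at them sum to one.*

*Proof.* If $L=\{0\}$, there is one allocation and it satisfies (6). Otherwise fix $x^0\in X$. Each term $\sigma_i(x_{ij}-x^0_{ij})\log x_{ij}$ is bounded below on $X$ and tends to $+\infty$ as $x_{ij}\to0$. Since $W$ is bounded,

$$
(F(x)-\xi)\cdot(x-x^0)\to+\infty\quad\text{as }x\to\partial X. \tag{8}
$$

Apply Definition A.2 to $\Pi(F-\xi)$ on the set where all entries on $\mathcal G$ exceed a small constant. By (8), there are no zeros outside this set. ∎

**Lemma 2 (Monotonicity).** *Under Condition U, any two distinct allocations of a city satisfy $(F(x)-F(x'))\cdot(x-x')>0$.*

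*Proof.* Take $s\ne s'$ in $\Delta^\circ$ and let $z=s-s'$. Then

$$
\sum_k\sigma_kz_k\log\frac{s_k}{s_k'}-z\cdot(W(s)-W(s'))=\int_0^1z\cdot B(s'+tz)z\,dt. \tag{9}
$$

The integrand is non-negative and analytic on the maximal open interval on which $s'+tz\in\Delta^\circ$. It tends to infinity at the ends of that interval, so its zeros are isolated. Hence (9) is positive.

Now write $s_j=s_j(x)$ and $s_j'=s_j(x')$, which lie in $\Delta^\circ$ by A2. We have

$$
(F(x)-F(x'))\cdot(x-x')=\sum_i\sigma_i\,d(x_i,x_i')-\sum_jH_j(s_j-s_j')\cdot(W(s_j)-W(s_j')).
$$

By Definition A.1, the first sum is at least $\sum_jH_j\sum_k\sigma_k(s_{jk}-s'_{jk})\log(s_{jk}/s'_{jk})$. If some $s_j\ne s_j'$, the claim follows from (9). Otherwise the second sum vanishes and the first is positive. ∎

*Proof of Theorem 1:* Existence is Lemma 1. If $x$ and $x'$ are equilibria, then $x-x'\in L$, and (6) gives $(F(x)-F(x'))\cdot(x-x')=0$. Lemma 2 then gives $x=x'$. ∎

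### A.2 Multiplicity

Lemma 3 lets us pass from restricted cities to ordinary ones. Lemma 4 builds the ladder, and Lemma 5 turns it into an allocation with a negative determinant.

Put $a_{ij}=\exp(\xi_{ij}/\sigma_i)$ on $\mathcal G$ and $a_{ij}=0$ elsewhere. With the normalisation $p_1=0$, equilibrium is the square system

$$
x_{ij}=m_i\frac{a_{ij}e^{[W_i(s_j(x))-p_j]/\sigma_i}}{\sum_{j'}a_{ij'}e^{[W_i(s_{j'}(x))-p_{j'}]/\sigma_i}}\quad\text{for all }i,j,
\qquad
\sum_ix_{ij}=H_j\quad\text{for }j\ge2. \tag{10}
$$

**Lemma 3 (Persistence).** *An equilibrium is regular if and only if the Jacobian of (10) in $(x,p_2,\dots,p_J)$ is non-singular there. If a restricted city has at least $M$ regular equilibria, so does every ordinary city with sufficiently close parameters $(a,m,H)$.*

*Proof.* A pair $(z,\dot p)$ solves the linearised system exactly when $z\in L$ and $(F'(x)z)_{ij}+\dot p_j$ is constant along each row of $\mathcal G$. For $z\in L$, such a $\dot p$ exists exactly when $Q_x(z,\cdot)=0$. If $z=0$, connectedness and $\dot p_1=0$ give $\dot p=0$. This proves the first claim.

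System (10) is smooth in $(a,m,H)$, including where some $a_{ij}$ vanish. The second claim therefore follows from the implicit function theorem. The continued solutions are positive when all $a_{ij}>0$. ∎

Let $D$ be a $K\times K$ matrix with zero row and column sums. For $c\in\mathbb Z^K$ and a half-integer $t\in\mathbb Z+\frac12$, define

$$
g_c(t)=-\sum_{k:\,c_k>t}(Dc)_k.
$$

This function vanishes when $t$ is above or below all entries of $c$. Directly from the definition, for integer $a$,

$$
\sum_tg_c(t)=-c\cdot Dc,\qquad g_{c+a\mathbf 1}(t)=g_c(t-a),\qquad g_{-c}(t)=g_c(-t). \tag{11}
$$

**Lemma 4 (Ladder).** *Suppose $v\cdot Dv<0$ for some $v$. There are non-constant vectors $c^1,\dots,c^n\in\mathbb Z^K$ and weights $h_1,\dots,h_n>0$ such that $G=\sum_jh_jg_{c^j}$ is positive at every half-integer between the smallest and the largest entry of these vectors.*

*Proof.* By continuity and scaling, take $v\in\mathbb Z^K$. Let $R$ be an integer with $|v_k|\le R$ for all $k$.

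*The middle.* Let $S=\sum_t|g_v(t)|$ and $\gamma=-v\cdot Dv/2>0$. Choose $q\in(0,1)$ with $(q^{-R}-1)S\le\gamma$. For an integer $\nu$ to be chosen below, put

$$
G_0(t)=\sum_{a=-\nu}^{\nu}q^{|a|}g_{v+a\mathbf 1}(t)=\sum_{a=-\nu}^{\nu}q^{|a|}g_v(t-a).
$$

Non-zero terms have $|t-a|<R$, and for these $q^{|a|}/q^{|t|}\in[q^R,q^{-R}]$. If $|t|<\nu-R$, every such $a$ occurs in the sum. If $|t|>\nu-R$, every such $a$ has $|a|>\nu-2R$. Using (11), we obtain

$$
G_0(t)\ge\gamma q^{|t|}\ \text{ if }|t|<\nu-R,
\qquad
|G_0(t)|\le Sq^{\nu-2R}\ \text{ if }|t|>\nu-R. \tag{12}
$$

*The ends.* The zero row and column sums give
$$
v\cdot Dv=-\tfrac12\sum_{k\ne l}D_{kl}(v_k-v_l)^2,
$$
so $D_{kl}>0$ for some $k\ne l$. Choose a positive integer $M$ with $b:=MD_{kl}-D_{kk}>0$, and let

$$
w=M\mathbf 1+e_k-Me_l.
$$

Then $w_k=M+1$, $w_l=0$, all other entries equal $M$, and $(Dw)_k=-b$. Let $S'$ be the sum of the absolute values of the entries of $Dw$. For a positive integer $\lambda$:

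- $g_{\lambda w}(t)=\lambda b$ for $\lambda M<t<\lambda(M+1)$;
- $|g_{\lambda w}(t)|\le\lambda S'$ for $0<t<\lambda M$;
- $g_{\lambda w}(t)=0$ for $t<0$.

*Assembly.* Take $\lambda\ge2R$ and set

$$
\nu=\lambda(M+1)-R,\qquad h=\frac{2Sq^{\nu-2R}}{\lambda b},\qquad G=G_0+h\,g_{\lambda w}+h\,g_{-\lambda w}.
$$

All entries of all vectors used lie in $[-\nu-R,\nu+R]$. By (11) and (12), the estimates for $t<0$ are the same as for $t>0$, so take $t>0$.

If $\lambda M<t<\nu+R$, then $G(t)\ge-Sq^{\nu-2R}+2Sq^{\nu-2R}>0$. If $0<t<\lambda M$, then $t<\nu-R$, and

$$
G(t)\ge q^{\lambda M}\Big(\gamma-\frac{2SS'}{b}\,q^{\lambda-3R}\Big).
$$

This is positive for large $\lambda$. ∎

**Lemma 5 (Negative Determinant).** *If Condition U fails, some restricted city has an allocation $x$ with $\det Q_x<0$.*

*Proof.* *Choice of composition.* The determinant of the form $z'\cdot B(s)z$ on $Z$ is analytic on $\Delta^\circ$. It is not identically zero. Indeed, if $s_k\le\eta$ for all $k\ge2$, then
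$$
\sum_k\frac{\sigma_kz_k^2}{s_k}\ge\frac{\min_k\sigma_k}{K\eta}\,|z|^2\quad\text{on }Z,
$$
so the form is positive definite for small $\eta$. Violations of Condition U form an open set. We can therefore choose $s^*\in\Delta^\circ$ such that $B=B(s^*)$ is non-degenerate on $Z$ and $z\cdot Bz<0$ for some $z\in Z$.

For $c\in\mathbb R^K$, let $Dc$ be the unique $z\in Z$ with $Bz-c\in\mathbb R\mathbf 1$. The matrix $D$ has zero row and column sums, its range is $Z$, and $c\cdot Dc=Dc\cdot B(Dc)$. Hence Lemma 4 applies. Let $c^j$, $h_j$ and $G$ be as in that lemma.

*The city.* Create $n$ *central* neighbourhoods with stocks $h_j$. For each $j$ and $k$, create a class $(j,k)$ of group $k$, place mass $h_js_k^*$ of it in neighbourhood $j$, and give it the *height* $c^j_k$. List the classes as $i_1,\dots,i_{nK}$ in order of non-increasing height, and denote their heights by $t_1\ge\dots\ge t_{nK}$.

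For $\mu=1,\dots,nK-1$, add a *link* neighbourhood of size $\tilde H_\mu$. A fraction $\eta$ of its residents belong to class $i_\mu$ and the rest to class $i_{\mu+1}$. Let $\mathcal G$ consist of the occupied pairs, and define class masses by adding up. The graph is connected, and we have specified an allocation $x$.

*The determinant.* An element $z\in L$ is determined by its central columns $(z_1,\dots,z_n)\in Z^n$, which are arbitrary. To see this, let $y_\mu(z)$ be the sum of the central entries of classes $i_1,\dots,i_\mu$. The zero-sum conditions force the entries of link $\mu$ to be $-y_\mu(z)$ for class $i_\mu$ and $y_\mu(z)$ for class $i_{\mu+1}$. By (7),

$$
Q_x(z,z')=\sum_{j=1}^n\frac{z_j'\cdot Bz_j}{h_j}+\sum_\mu\rho_\mu\,y_\mu(z)y_\mu(z'). \tag{13}
$$

If link $\mu$ joins groups $k$ and $l$, which may coincide, then

$$
\rho_\mu=\frac1{\tilde H_\mu}\Big[\frac{\sigma_k}{\eta}+\frac{\sigma_l}{1-\eta}-(e_k-e_l)\cdot W'\big(\eta e_k+(1-\eta)e_l\big)(e_k-e_l)\Big].
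$$

Fix $\eta$ so small that every bracket is positive. By choosing the sizes $\tilde H_\mu$, we can then obtain any positive vector $\rho$.

Let $P(\rho)$ be the determinant of (13) on $Z^n$. Each $\rho_\mu$ multiplies a form of rank one, so $P$ is affine in each coordinate. Also $P(0)\ne0$, since $B$ is non-degenerate on $Z$.

*A zero of $P$.* Take $z_j=h_jDc^j$. For every $z'\in Z^n$, summation by parts gives

$$
\sum_j\frac{z_j'\cdot Bz_j}{h_j}=\sum_jz_j'\cdot c^j=\sum_\mu(t_\mu-t_{\mu+1})\,y_\mu(z').
$$

If $t_\mu>t_{\mu+1}$, pick a half-integer $t$ between them. Then $y_\mu(z)=-G(t)<0$, and we set $\rho^*_\mu=(t_\mu-t_{\mu+1})/G(t)$. If $t_\mu=t_{\mu+1}$, set $\rho_\mu^*=0$. With these values (13) vanishes for every $z'$. Since at least one gap is strict, $z\ne0$. Thus $P(\rho^*)=0$ with $\rho^*\ge0$.

*A negative value.* Suppose $P\ge0$ on the positive orthant, and hence on its closure. An affine function that is non-negative on $[0,\infty)$ and vanishes at a positive point vanishes identically. We may therefore replace the positive coordinates of $\rho^*$ by zero, one at a time, while keeping $P=0$. This gives $P(0)=0$, a contradiction. So $P(\rho)<0$ for some positive $\rho$. ∎

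*Proof of Theorem 2:* Take the restricted city and the allocation $x$ from Lemma 5, and let $n_0$ be its number of neighbourhoods. By the inverse function theorem, $\Pi F$ maps a neighbourhood of $x$ on which $\det Q<0$ onto an open subset of $L$. By Sard's theorem, this subset contains a regular value of $\Pi F$. Use that value as $\xi$. All equilibria are then regular and one has a negative determinant, so by Lemma 1 there are at least three.

Now take $N$ disjoint copies of this city and add one neighbourhood of size $N$. In each copy choose one class, raise its mass by one, and allow it to live in the new neighbourhood, with any exogenous value. The resulting graph is connected.

In every allocation, each chosen class places exactly one unit in the new neighbourhood. The space $L$ is thus the direct sum of the spaces of the copies, equation (6) separates across copies, and $Q$ is block diagonal. There are at least $3^N$ regular equilibria. Lemma 3 gives the required open set of ordinary cities. The final statement follows from Theorem 1. ∎

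### A.3 Linear Preferences

*Proof of Proposition 1:* By the Cauchy–Schwarz inequality,

$$
\inf_{s\in\Delta^\circ}\sum_k\frac{\sigma_kz_k^2}{s_k}=\Big(\sum_k\sqrt{\sigma_k}|z_k|\Big)^2,
$$

with the infimum approached as $s$ becomes proportional to $(\sqrt{\sigma_k}|z_k|)_k$. This gives (3).

Suppose $z$ violates (3). Consider the polytope of vectors $y\in Z$ with the same weak signs as $z$, with $y_k=0$ whenever $z_k=0$, and with $\sum_k\sqrt{\sigma_k}|y_k|=\sum_k\sqrt{\sigma_k}|z_k|$. In the non-negative variables $|y_k|$ it is defined by two linear equations, so its vertices have at most two non-zero entries.

For part 1, the case $K=2$ is immediate. Otherwise $y\cdot Ay$ is convex on $Z$, so it is maximised at a vertex. That vertex is a multiple of some $e_k-e_l$ and violates (3).

For part 2, add the $d$ equations $\sum_ly_l\chi_l=\sum_lz_l\chi_l$. On the smaller polytope $y\cdot Ay$ is linear. It is maximised at a vertex, which has at most $d+2$ non-zero entries.

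For part 3, we use the theorem of Motzkin and Straus (1965): if a graph with adjacency matrix $C$ has clique number $\omega$, the maximum of $y\cdot Cy$ over the simplex is $1-1/\omega$. Let $C$ be the adjacency matrix of two disjoint copies of a given graph. A vector $z\in Z$ with $\sum_k|z_k|=1$ has positive and negative parts $z^\pm$ of mass $1/2$. Hence

$$
z\cdot Cz\le z^+\cdot Cz^++z^-\cdot Cz^-\le\tfrac12(1-1/\omega),
$$

with equality when the two parts are uniform on maximum cliques in different copies. For an integer $r\ge2$ and $A=\frac{2r}{r-1}C$, condition (3) therefore holds exactly when $\omega\le r$. Deciding this is coNP-hard. ∎

*Proof of Proposition 2:* For part 1, symmetry of $Q_x$ makes $\Pi F$ the gradient of a function $\Theta$ on the convex set $X$. By (8), for each $\xi$ the function $\Theta(x)-\xi\cdot x$ attains its minimum in $X$.

Suppose equilibrium is unique for every $\xi$. Then each $x$ is the minimiser for $\xi=F(x)$, so every $Q_x$ is positive semidefinite. Take two neighbourhoods with stocks $h$ and $1$, both with a composition $s^*$ at which Condition U fails, and one class per group. Then $L\cong Z$ and $Q_x(z,z)=(1+1/h)\,z\cdot B(s^*)z$, which is negative for some $z$. This is a contradiction.

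For part 2, we have $z\cdot Az=az_2z_3$. When $z_2z_3>0$,
$$
\Big(\sum_k|z_k|\Big)^2=4(z_2+z_3)^2\ge16z_2z_3,
$$
with equality at $z_2=z_3$. So (3) holds exactly when $a\le16$, and Theorems 1 and 2 give the last claim.

Now suppose there is one class per group. Put $r_k=1/s_k$ and use $(z_2,z_3)$ as coordinates on $Z$. The form $B(s)$ has matrix and inverse

$$
\tilde B(s)=\begin{pmatrix}r_1+r_2&r_1\\r_1-a&r_1+r_3\end{pmatrix},
\qquad
\tilde B(s)^{-1}=\frac1\kappa\begin{pmatrix}r_1+r_3&-r_1\\a-r_1&r_1+r_2\end{pmatrix},
$$

where $\kappa=r_1r_2+r_1r_3+r_2r_3+ar_1>0$. A positive combination of such inverses has the same shape as the last matrix, with positive $r_k$ and non-negative $a$. It therefore has a positive determinant.

If $Q_x(z,\cdot)=0$, there is one vector $\bar c\in\mathbb R^2$ such that the columns of $z$ have coordinates $H_j\tilde B(s_j)^{-1}\bar c$. These columns sum to zero, so $\bar c=0$ and $z=0$. Hence $\det Q_x$ never vanishes on the connected set $X$ and has constant sign. Lemma 1 gives uniqueness. ∎

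### A.4 Stability

*Proof of Theorem 3:* With $W$ replaced by constants, the second sum in (7) vanishes and $Q$ is positive definite. By Lemmas 1 and 3, $x(u)$ is therefore unique and smooth. It satisfies

$$
\sigma_i\log x_{ij}(u)=\xi_{ij}+u_{k(i)j}-p_j-c_i \tag{14}
$$

for smooth functions $p$ and $c$ of $u$. Solutions of (4) are bounded because $W$ is bounded.

Suppose Condition U holds, and let $x^*$ be the equilibrium. Define

$$
\Phi(u)=\sum_{i,j}\sigma_ix^*_{ij}\log\frac{x^*_{ij}}{x_{ij}(u)}.
$$

Since row sums are fixed, $\sum_{i,j}\sigma_i\dot x_{ij}=0$. Using (14) and $x-x^*\in L$,

$$
\dot\Phi=\sum_{i,j}(x_{ij}-x^*_{ij})\,\sigma_i\frac{\dot x_{ij}}{x_{ij}}=\sum_{i,j}(x_{ij}-x^*_{ij})\,\dot u_{k(i)j}.
$$

By (4) and (14), $\dot u_{k(i)j}=\xi_{ij}-F_{ij}(x)-p_j-c_i$. Hence, by (6),

$$
\dot\Phi=-(F(x)-F(x^*))\cdot(x-x^*).
$$

Lemma 2 shows that this is negative unless $x=x^*$. By LaSalle's invariance principle, every limit point $u$ of the solution has $x(u)=x^*$. Thus $x(u(t))\to x^*$.

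Conversely, every equilibrium gives a rest point of (4). If Condition U fails, the cities in Theorem 2 therefore have no globally attracting equilibrium. ∎

### A.5 Forward-Looking Households

*Proof of Theorem 4:* Let $x_{it}$ be the vector of masses of class $i$ across neighbourhoods in period $t$, with $x_{i0}$ concentrated at $o$. Let $f_{it}(j',j)=x_{i,t-1}(j')\pi_{it}(j|j')$ be its flows.

*An identity.* Take two anticipated composition paths $s$ and $s'$, each with rents that clear all markets. Define

$$
R_t=\sum_i\sigma_i\sum_{j',j}(f_{it}-f'_{it})(j',j)\log\frac{\pi_{it}(j|j')}{\pi'_{it}(j|j')}.
$$

This is a sum, with positive weights, of relative entropies between $\pi_{it}(\cdot|j')$ and $\pi'_{it}(\cdot|j')$ in both directions. So $R_t\ge0$, with equality only if the period-$t$ choice probabilities agree.

Subtract the two versions of (5), multiply by $\delta^{t-1}(f_{it}-f'_{it})$ and sum. The values telescope, and the rents cancel by market clearing. We obtain

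$$
\sum_t\delta^{t-1}R_t=\sum_t\delta^{t-1}\sum_{i,j}(x_{it}-x'_{it})(j)\,\big[W_i(s_{jt})-W_i(s'_{jt})\big]. \tag{15}
$$

*Existence.* For a fixed anticipated path $s$, consider the smooth function

$$
\Omega(p)=\sum_im_iV_{i1}(o)+\sum_t\delta^{t-1}\sum_jH_jp_{jt}.
$$

Its derivative in $p_{jt}$ is $\delta^{t-1}$ times excess supply. It is unchanged when a constant is added to all rents in one period, so normalise $\min_jp_{jt}=0$ for each $t$.

Values are then bounded below uniformly in $s$ and $p$, since a household can always choose a rent-free neighbourhood. Thus $\Omega$ has minimisers, they lie in a bounded set independent of $s$, and they clear all markets. By (15) with $s=s'$, the resulting choice probabilities are unique. Boundedness and uniqueness make them continuous in $s$. Brouwer's theorem gives a path $s$ equal to the compositions it induces.

*Sufficiency.* Suppose $(\sigma,\Lambda W)$ satisfies Condition U, and take two equilibria. Let $E_t=\sum_i\sigma_id(x_{it},x'_{it})$, so that $E_0=0$. Since $f_{it}$ has marginals $x_{i,t-1}$ and $x_{it}$, Definition A.1 gives

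$$
R_t=\sum_i\sigma_id(f_{it},f'_{it})-E_{t-1}\ge E_t-E_{t-1}.
$$

Hence $E_t\le\sum_{\tau\le t}R_\tau$.

By Lemma 2 applied to $\Lambda W$, the inner sum on the right of (15) is at most $E_t/\Lambda$. The inequality is strict if the period-$t$ allocations differ. If they differ in any period, then

$$
\sum_t\delta^{t-1}R_t<\frac1\Lambda\sum_t\delta^{t-1}\sum_{\tau\le t}R_\tau\le\sum_\tau\delta^{\tau-1}R_\tau,
$$

which is impossible. So the allocations agree. Then (15) gives $R_t=0$ for all $t$, and the choice probabilities agree.

*Necessity.* Suppose $(\sigma,\Lambda W)$ fails Condition U. The proof of Theorem 2 gives an ordinary static city for these preferences with at least three regular equilibria. Let $\xi_{ij}$ be its exogenous values. For $\eta>0$, define a dynamic city by

$$
\xi_{i1}(o,j)=\xi_{ij},\qquad \xi_{it}(j,j)=0,\qquad \xi_{it}(j',j)=\sigma_i\log\eta\quad(j'\ne j,\ t\ge2).
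$$

Use as unknowns the masses $x_{it}(j)$ and the present-value rents $P_{jt}=\sum_{\tau\ge t}\delta^{\tau-t}p_{j\tau}$, normalised by $P_{1t}=0$. Put

$$
v_{it}(j)=W_i(s_j(x_t))-p_{jt}+\delta V_{i,t+1}(j).
$$

For $t\ge2$, equation (5) gives

$$
V_{it}(j')=\sigma_i\log\Big(e^{v_{it}(j')/\sigma_i}+\eta\sum_{j\ne j'}e^{v_{it}(j)/\sigma_i}\Big).
$$

These functions are smooth in the unknowns and in $\eta$, including at $\eta=0$. The net inflow of class $i$ into $j$ is $\eta Y_{it}(j)$, where

$$
Y_{it}(j)=\sum_{j'\ne j}\Big[x_{i,t-1}(j')e^{[v_{it}(j)-V_{it}(j')]/\sigma_i}-x_{i,t-1}(j)e^{[v_{it}(j')-V_{it}(j)]/\sigma_i}\Big].
$$

For $\eta>0$, equilibrium is equivalent to the following square system:

- (a) the period-one logit equations, and period-one market clearing for $j\ge2$;
- (b) $x_{it}=x_{i,t-1}+\eta Y_{it}$ for $t\ge2$;
- (c) $\sum_iY_{it}(j)=0$ for $j\ge2$ and $t\ge2$.

Consider this system at $\eta=0$. There

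$$
V_{it}(j)=v_{it}(j)=\sum_{\tau\ge t}\delta^{\tau-t}W_i(s_j(x_\tau))-P_{jt}\qquad(t\ge2),
$$

and the same expression gives $v_{i1}(j)$. Equation (b) makes the allocation constant over time. Equation (a) then becomes the static system (10) for $\Lambda W$, with prices $P_{j1}$. For each $t\ge2$, equation (c) is the first-order condition in $(P_{jt})_{j\ge2}$ of

$$
\sum_i\sigma_i\sum_{j'\ne j}x_{i,t-1}(j')\,e^{[v_{it}(j)-v_{it}(j')]/\sigma_i},
$$

where the inner sum runs over all ordered pairs. This function is coercive and has a positive definite Hessian, so (c) has a unique solution.

Each regular static equilibrium therefore extends to a solution at $\eta=0$. The Jacobian there is non-singular. Indeed, in the linearised system, (b) makes the variation in allocations constant over time. Then (a) and Lemma 3 force this variation and that of period-one prices to vanish, and (c) does the same for later prices.

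By the implicit function theorem, the three solutions persist and remain distinct for small $\eta>0$. They are perfect-foresight equilibria of a dynamic city with finite moving costs. ∎
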